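\documentclass[11pt]{amsart}
\usepackage{amssymb, stmaryrd, eucal}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\ia}{\ind^{a}}
\newcommand{\iw}{\ind^{a\omega}}

\begin{document}

\title{Minimal Flows and Algebraic Independence in Randomizations}
\author{Claude}
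\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews, Goldbring, and Keisler proved that algebraic independence in the randomization $T^R$ has full existence and extension when $T$ has $\acl=\dcl$. Conant and Hanson extended this to all continuous theories by means of a metric form of Neumann's lemma. We give a short direct proof, by taking a type in a minimal closed invariant set of global types. We then deduce full existence and extension for pointwise algebraic independence in $T^R$, with no countability assumption.
\end{abstract}

\maketitle

\section{Introduction}

To each complete first order theory $T$, Keisler [Ke] and Ben Yaacov and Keisler [BK] attach a complete continuous theory $T^R$, its randomization. A model of $T^R$ consists of random elements of a model of $T$, together with the events that they determine. Two notions of algebraic independence are natural in such a model. The relation $A\ia_C B$ says that $\acl(AC)\cap\acl(BC)=\acl(C)$ in the continuous structure. The pointwise relation $A\iw_C B$ says, for countable sets, that the same equation holds in the first order structure at almost every sample point.

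Andrews, Goldbring, and Keisler prove two theorems about these relations in [AGK2], and again in [AGK3]. Theorem 5.3.2 of [AGK2] states that \emph{if algebraic and definable closure coincide in $T$, then $\ia$ has full existence and extension in $T^R$}. Theorem 6.2.5 states that \emph{for every $T$, the relation $\iw$ has full existence and extension for countable sets}. The purpose of this paper is to give simpler proofs of both. The results of [AGK2] on rosiness are not treated here.

In first order logic, full existence for $\ia$ is well known ([Ad], Proposition 1.5), and follows from P.~M.~Neumann's separation lemma [Neu]. The proof in [AGK2] for $T^R$ uses that case, along with quantifier elimination, the description of definable closure from [AGK1], and a separate existence result for the event sort. The simplest earlier proof that we know is due to Conant and Hanson ([CH], Theorem 4.3), and covers every continuous theory. They prove a quantitative Neumann lemma for groups of isometries, by an induction on the number of points to be moved, and use it to show that a system of distance conditions is finitely satisfiable.

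Our proof has the same generality, and needs no separation lemma and no induction. Let the automorphisms over $C$ act on the global extensions of the type of $\acl(AC)$, and take any type $p$ in a minimal closed invariant set. If $p$ says that some coordinate equals $b$, then one finite subcover shows that the orbit of $b$ is totally bounded. So $b\in\acl(C)$, which is all that has to be proved.

The property of minimal flows behind this is classical [GH]: finitely many translates of any non-empty open set cover the flow. It has a combinatorial counterpart, namely that in a finite partition of a group some cell $P$ is such that finitely many translates of $PP^{-1}$ cover the group (see [BPS]). Minimal flows of types were brought into model theory by Newelski [New], and the action of the automorphism group on global types is studied in [KNS]. The nearest argument we know is in Section 3.1 of Pillay and Stonestrom [PS], where types in a minimal subflow are shown not to fork when forking equals dividing. We have not seen minimality applied to algebraic independence.

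The paper is arranged as follows. Section 2 fixes notation and states the standard results that we quote. Section 3 contains the proof for $\ia$, which uses nothing about randomizations. Section 4 treats $\iw$. There the tree of events built in [AGK2] is replaced by finitely many random elements listing the solutions of each algebraic formula. The argument works for all small sets, and so answers Questions 6.2.6 and 6.2.7 of [AGK2] affirmatively. No result of [AGK2] or [CH] is used in the proofs.

\section{Preliminaries}

Our reference for continuous logic is [BBHU]. Signatures are countable and may have several sorts. A first order structure is regarded as a metric structure with the discrete metric. We abbreviate $A\cup B$ by $AB$.

\subsection{Types and Algebraic Closure}

As in [AGK2], fix an uncountable inaccessible cardinal $\upsilon$ and call a set \emph{small} if it has fewer than $\upsilon$ elements. A \emph{big model} $\cu N$ of a complete theory is one that is $\upsilon$-saturated and strongly $\upsilon$-homogeneous. The group of automorphisms of $\cu N$ fixing $C$ pointwise is $\Aut(\cu N/C)$, and $A'\equiv_C A$ means that $A'=\sigma A$ for some $\sigma$ in this group. Algebraic closure is taken in all sorts, and the algebraic closure of a small set is small.

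\begin{fact}\label{f-acl} ([BBHU], Exercise 10.8)
For small $C$, an element $b$ belongs to $\acl(C)$ if and only if its orbit under $\Aut(\cu N/C)$ is compact. Since the orbit is closed, this holds if and only if the orbit is totally bounded.
\end{fact}

A \emph{global type} is a complete type over all of $\cu N$. We write $\Phi^q$ for the value that a type $q$ gives to a formula $\Phi$. The global types in a fixed family of variables $x$ form a compact space, in which each set $\{q\colon\Phi^q<\varepsilon\}$ is open. Automorphisms act on this space by homeomorphisms, according to the rule $\Phi(x,g\vec b)^{gq}=\Phi(x,\vec b)^q$.

\begin{df} ([Ad])
Let $\ind$ be a ternary relation on small sets.
\begin{enumerate}
\item $\ind$ has \emph{full existence} if for all $A,B,C$ some $A'\equiv_C A$ satisfies $A'\ind_C B$.
\item $\ind$ has \emph{extension} if whenever $A\ind_C B$ and $B\subseteq\widehat B$, some $A'\equiv_{BC}A$ satisfies $A'\ind_C\widehat B$.
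\end{enumerate}
\emph{Algebraic independence} is the relation
$$A\ia_C B\ \Leftrightarrow\ \acl(AC)\cap\acl(BC)=\acl(C).$$
\end{df}

\subsection{Randomizations}\label{s-random}

This subsection is needed only for Section 4. Let $T$ be a complete first order theory whose models have more than one element. Let $\cu M$ be the big model of $T$ and $\cu N=(\cu K,\cu E)$ the big model of $T^R$. We use the representation of $\cu N$ given by [AGK1], Proposition 2.1.10. The event sort $\cu E$ is the measure algebra of a complete probability space $(\Omega,\cu F,\mu)$. Each $a\in\cu K$ is a function $\Omega\to M$, determined up to a null set, and we fix a representative. For a first order formula $\varphi$, the term $\ev{\varphi(\vec a)}$ denotes the event $\{\omega\colon\cu M\models\varphi(\vec a(\omega))\}$. We write $\sqsubseteq,\sqcap,\top$ for the order, meet, and top element of $\cu E$, and put $A(\omega)=\{a(\omega)\colon a\in A\}$.

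\begin{result}\label{r-full} (Fullness; [BK], Proposition 2.7)
\begin{enumerate}
\item For each first order $\psi(\vec u,\vec v)$ and each $\vec b$ in $\cu K$, there is $\vec a$ in $\cu K$ with $\ev{\psi(\vec a,\vec b)}=\ev{\exists\vec u\,\psi(\vec u,\vec b)}$.
\item Every event has the form $\ev{e=e'}$ with $e,e'\in\cu K$.
\end{enumerate}
\end{result}

Part (1) for tuples comes from the case of one variable by iteration.

\begin{result}\label{r-qe} ([BK], Theorem 2.9)
$T^R$ has quantifier elimination. In particular, the type of a tuple $\vec a$ in $\cu K$ is determined by the numbers $\mu(\ev{\theta(\vec a)})$ for first order $\theta$.
\end{result}

\begin{df}\label{d-pointwise} ([AGK2], Sections 3.1 and 6.1)
For small $A,B,C\subseteq\cu K$, the relation $A\iw_C B$ holds if for all countable $A_0\subseteq A$, $B_0\subseteq B$, $C_0\subseteq C$ there is a countable $D$ with $C_0\subseteq D\subseteq C$ such that
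$$A_0(\omega)\ia_{D(\omega)}B_0(\omega)\quad\mbox{in $\cu M$, for almost all }\omega.$$
\end{df}

When $A,B,C$ are countable, this just says that $A(\omega)\ia_{C(\omega)}B(\omega)$ almost surely.

\section{Algebraic Independence}

\subsection{Full Existence and Extension}

\begin{thm}\label{t-main}
In the big model $\cu N$ of any complete first order or continuous theory, $\ia$ has full existence and extension.
\end{thm}

\begin{proof}
Let $A,B,C$ be small, let $G=\Aut(\cu N/C)$, and let $a=\langle a_i\rangle_{i\in I}$ enumerate $\acl(AC)$. The global types extending $\tp(a/C)$ form a non-empty compact $G$-invariant set. By Zorn's lemma and compactness, it has a minimal non-empty closed $G$-invariant subset $Y$. Take any $p\in Y$.

\medskip
\emph{Claim.} If $b\in\cu N$ and $d(x_i,b)^p=0$, then $b\in\acl(C)$.

\emph{Proof of Claim:} Let $\varepsilon>0$, and for $g\in G$ put
$$U_g=\{q\in Y\colon d(x_i,gb)^q<\varepsilon\}.$$
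The union of the sets $U_g$ is open in $Y$, is $G$-invariant, and contains $p$. By minimality its complement in $Y$ is empty, so by compactness $Y=U_{g_1}\cup\dots\cup U_{g_n}$ for some $g_1,\dots,g_n$. For each $h\in G$, the type $hp$ lies in some $U_{g_k}$ and says that $x_i=hb$, whence $d(hb,g_kb)<\varepsilon$. Thus the orbit $Gb$ is totally bounded, and $b\in\acl(C)$ by Fact \ref{f-acl}.

\medskip
The restriction of $p$ to $\acl(BC)$ extends $\tp(a/C)$, so it is realized by $\sigma a$ for some $\sigma\in G$. Put $A'=\sigma A$. Then $\sigma a$ enumerates $\acl(A'C)$. If $\sigma a_i=b\in\acl(BC)$, then $d(x_i,b)^p=0$, so $b\in\acl(C)$ by the Claim. Hence $A'\ia_C B$, which proves full existence.

For extension, let $A\ia_C B$ and $B\subseteq\widehat B$. Full existence over $BC$ gives $A'\equiv_{BC}A$ with $A'\ia_{BC}\widehat B$. Then
$$\acl(A'C)\cap\acl(\widehat BC)\subseteq\acl(A'C)\cap\acl(BC)=\acl(C),$$
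where the equality holds because $A'\equiv_{BC}A$. So $A'\ia_C\widehat B$.
\end{proof}

Applying this to $T^R$ gives Theorem 5.3.2 of [AGK2], without its hypothesis on $T$.

\begin{cor}
For every $T$, algebraic independence in $T^R$ has full existence and extension.
\end{cor}

\begin{rmk}
The relation of [AGK2] requires $\acl(AC)\cap\acl(BC)=\acl(C)$ both for random elements and for events. The enumeration $a$ above includes both sorts, so the two requirements are met together.
\end{rmk}

\section{Pointwise Algebraic Independence}

We now use the notation of Subsection \ref{s-random}. All sets denoted by $A,B,C,D,H,J,S$ are small subsets of $\cu K$.

\subsection{Algebraic Closure as an Event}

Following [AGK2], call a first order formula $\varphi(u,\vec v)$ \emph{algebraical} if $T\models\forall\vec v\,\exists^{\le n}u\,\varphi$ for some $n\ge1$. An element of $\cu M$ is algebraic over a set exactly when it satisfies such a formula with parameters from the set.

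In a probability algebra every family has a supremum, which is already the supremum of a countable subfamily. So for $e\in\cu K$ we may define
$$\ev{e\in\acl(S)}=\sup\{\ev{\varphi(e,\vec s)}\colon\varphi\mbox{ algebraical, }\vec s\mbox{ in }S\}.$$
This event increases with $S$, and equals $\ev{e\in\acl(S_0)}$ for some countable $S_0\subseteq S$. For countable $S$ it is the event $\{\omega\colon e(\omega)\in\acl^{\cu M}(S(\omega))\}$. An automorphism $\sigma$ of $\cu N$ sends it to $\ev{\sigma e\in\acl(\sigma S)}$.

\begin{df}
$H$ \emph{covers} $S$ if for each algebraical $\varphi$ and each $\vec s$ in $S$ there are $h_1,\dots,h_n\in H$ with
$$\ev{\forall u\,(\varphi(u,\vec s)\rightarrow u=h_1\vee\dots\vee u=h_n)}=\top.$$
\end{df}

By Fullness such $h_1,\dots,h_n$ can always be found in $\cu K$, so $S$ has a cover of cardinality at most $|S|+\aleph_0$. Suppose $H$ covers $S$. It is immediate that $\sigma H$ covers $\sigma S$ for every automorphism $\sigma$, and that
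\begin{equation}\label{e-cover}
\ev{e\in\acl(S)}\sqsubseteq\sup_{h\in H}\,\ev{e=h}\quad\mbox{for all }e\in\cu K.
\end{equation}
If $S$ and $H$ are also countable, then $\acl^{\cu M}(S(\omega))\subseteq H(\omega)$ almost surely.

\begin{lemma}\label{l-char}
$A\iw_C B$ if and only if for every $e\in\cu K$,
\begin{equation}\label{e-char}
\ev{e\in\acl(AC)}\sqcap\ev{e\in\acl(BC)}\sqsubseteq\ev{e\in\acl(C)}.
\end{equation}
In particular, $\iw$ is invariant under automorphisms of $\cu N$.
\end{lemma}

\begin{proof}
Suppose $A\iw_C B$, and fix $e$. Choose countable $A_0\subseteq A$, $B_0\subseteq B$, $C_0\subseteq C$ that give the same two events on the left of (\ref{e-char}). With $D$ as in Definition \ref{d-pointwise}, their meet lies below $\ev{e\in\acl(D)}$, and hence below $\ev{e\in\acl(C)}$.

Conversely, assume (\ref{e-char}), and let $A_0,B_0,C_0$ be countable subsets of $A,B,C$. Choose countable sets $C_0\subseteq C_1\subseteq\cdots\subseteq C$ and countable covers $H_n$ of $A_0C_n$ so that $\ev{h\in\acl(C)}=\ev{h\in\acl(C_{n+1})}$ for all $h\in H_n$. Put $D=\bigcup_nC_n$ and $H=\bigcup_nH_n$. (If $C$ is countable, one can simply take $D=C$ and any countable cover $H$ of $A_0D$.) Then $H$ covers $A_0D$, so almost surely every element of $\acl^{\cu M}(A_0(\omega)D(\omega))$ is $h(\omega)$ for some $h\in H$. For each of these countably many $h$, (\ref{e-char}) gives
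$$\ev{h\in\acl(A_0D)}\sqcap\ev{h\in\acl(B_0D)}\sqsubseteq\ev{h\in\acl(C)}=\ev{h\in\acl(D)}.$$
Therefore $A_0(\omega)\ia_{D(\omega)}B_0(\omega)$ almost surely.
\end{proof}

\subsection{Full Existence and Extension}

The next lemma transfers the first order case of Theorem \ref{t-main} to $\cu N$. Its use of Fullness is modeled on the claim in the proof of Theorem 5.3.2 of [AGK2].

\begin{lemma}\label{l-separate}
For all $A,B,C$ there is $\sigma\in\Aut(\cu N/C)$ such that
$$\ev{\sigma a=b}\sqsubseteq\ev{b\in\acl(C)}\quad\mbox{for all }a\in A,\ b\in B.$$
\end{lemma}

\begin{proof}
Take a variable $x_a$ for each $a\in A$, and consider the conditions
$$\ev{\theta(x_{a_1},\dots,x_{a_m},\vec c)}=\ev{\theta(a_1,\dots,a_m,\vec c)},\qquad
\ev{x_a=b}\sqsubseteq\ev{b\in\acl(C)},$$
where $\theta$ is first order, $\vec c$ is in $C$, $a,a_1,\dots,a_m\in A$, and $b\in B$. By Result \ref{r-qe} and homogeneity, any solution has the form $\langle\sigma a\rangle_{a\in A}$ with $\sigma$ as required. So by saturation it is enough to satisfy finitely many of the conditions.

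These involve finite tuples $\vec a,\vec b,\vec c$ and a finite set $\Theta$ of formulas. Use Fullness to write $\ev{b_j\in\acl(C)}=\ev{e_j=e_j'}$, and let $\psi(\vec u)$ be
$$\bigwedge_{\theta\in\Theta}\bigl(\theta(\vec u,\vec c)\leftrightarrow\theta(\vec a,\vec c)\bigr)\wedge\bigwedge_{i,j}\bigl(u_i=b_j\rightarrow e_j=e_j'\bigr).$$
For each $\omega$, Theorem \ref{t-main} in $\cu M$ gives a tuple $\vec u\equiv_{\vec c(\omega)}\vec a(\omega)$ such that $u_i=b_j(\omega)$ only if $b_j(\omega)\in\acl^{\cu M}(\vec c(\omega))$. For almost all $\omega$ the latter implies $e_j(\omega)=e_j'(\omega)$. Hence $\ev{\exists\vec u\,\psi(\vec u)}=\top$. By Fullness, $\ev{\psi(\vec a')}=\top$ for some $\vec a'$ in $\cu K$, and this $\vec a'$ satisfies the given conditions.
\end{proof}

\begin{thm}\label{t-pointwise}
For every $T$, the relation $\iw$ in $T^R$ has full existence and extension for all small sets.
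\end{thm}

\begin{proof}
Let $H$ cover $AC$ and let $J$ cover $BC$. Take $\sigma$ from Lemma \ref{l-separate} applied to $H,J,C$, and put $A'=\sigma A$. Then $\sigma H$ covers $A'C$. For $e\in\cu K$, $h\in H$, and $b\in J$ we have
$$\ev{e=\sigma h}\sqcap\ev{e=b}\sqsubseteq\ev{e=b}\sqcap\ev{b\in\acl(C)}\sqsubseteq\ev{e\in\acl(C)}.$$
Taking the supremum over $h$ and $b$ and using (\ref{e-cover}), we obtain (\ref{e-char}) for $A',B,C$. Thus $A'\iw_C B$ by Lemma \ref{l-char}.

For extension, let $A\iw_C B$ and $B\subseteq\widehat B$, and take $A'\equiv_{BC}A$ with $A'\iw_{BC}\widehat B$. By invariance, $A'\iw_C B$. Two applications of Lemma \ref{l-char} show that for every $e$,
\begin{align*}
\ev{e\in\acl(A'C)}\sqcap\ev{e\in\acl(\widehat BC)}
&\sqsubseteq\ev{e\in\acl(A'C)}\sqcap\ev{e\in\acl(BC)}\\
&\sqsubseteq\ev{e\in\acl(C)}.
\end{align*}
Therefore $A'\iw_C\widehat B$.
\end{proof}

The case of countable sets is Theorem 6.2.5 of [AGK2].

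\section*{References}

\noindent[Ad] Hans Adler. A Geometric Introduction to Forking and Thorn-forking. J. Math. Logic 9 (2009), 1--20.

\smallskip\noindent[AGK1] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Definable Closure in Randomizations. Ann. Pure Appl. Logic 166 (2015), 325--341.

\smallskip\noindent[AGK2] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Independence Relations in Randomizations. arXiv:1409.1531. Numbering follows the version of September 2014.

\smallskip\noindent[AGK3] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Algebraic Independence Relations in Randomizations. arXiv:1703.10913.

\smallskip\noindent[BBHU] Ita\"\i{} Ben Yaacov, Alexander Berenstein, C. Ward Henson, and Alexander Usvyatsov. Model Theory for Metric Structures. London Math. Soc. Lecture Note Series 350 (2008), 315--427.

\smallskip\noindent[BK] Ita\"\i{} Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures. Confluentes Math. 1 (2009), 197--223.

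\smallskip\noindent[BPS] Taras Banakh, Igor Protasov, and Sergiy Slobodianiuk. Densities, Submeasures and Partitions of Groups. arXiv:1303.4612.

\smallskip\noindent[CH] Gabriel Conant and James Hanson. Separation for Isometric Group Actions and Hyperimaginary Independence. Fund. Math. 259 (2022), 97--109. Numbering follows arXiv:2110.07763.

\smallskip\noindent[GH] Walter H. Gottschalk and Gustav A. Hedlund. Topological Dynamics. Amer. Math. Soc. Colloquium Publications 36, 1955.

\smallskip\noindent[Ke] H. Jerome Keisler. Randomizing a Model. Advances in Math. 143 (1999), 124--158.

\smallskip\noindent[KNS] Krzysztof Krupi\'nski, Ludomir Newelski, and Pierre Simon. Boundedness and Absoluteness of Some Dynamical Invariants in Model Theory. arXiv:1705.00159.

\smallskip\noindent[Neu] Peter M. Neumann. The Structure of Finitary Permutation Groups. Arch. Math. 27 (1976), 3--17.

\smallskip\noindent[New] Ludomir Newelski. Topological Dynamics of Definable Group Actions. J. Symbolic Logic 74 (2009), 50--72.

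\smallskip\noindent[PS] Anand Pillay and Atticus Stonestrom. Forking and Invariant Measures in NIP Theories. arXiv:2307.11037.

\end{document}
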